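\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bl}{\boldsymbol\lambda}

\begin{document}

\title{Colored Interlacing Triangles and Seidel's Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15, 05A19, 11B68}

\begin{abstract}
Blitvi\'c and Petrov (2026) showed that colored interlacing triangles of
depth $2$ with $n$ colors correspond, up to relabeling, to Dumont
derangements, and hence number $n!\,H_n$, where $H_n$ is the Genocchi median.
We give a short proof that covers both the bijection and the identification
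of the count with the classical Genocchi medians, for which they refer to the
literature. Each bottom dot is replaced by two arrows pointing at the top dots
of its color. Numbering the arrows gives the Dumont derangement, and moving
one arrow past one dot gives Seidel's recurrence. The proof uses no generating
functions and quotes no earlier theorem. We also derive the $q$-exponential
identity and the continued fraction for the energy statistic directly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Colored interlacing triangles form the discrete part of the limit object found
by Aggarwal--Borodin--Wheeler \cite{ABW} for measures built from LLT
polynomials. They depend on a depth $N$ and a number of colors $n$.
Gaetz--Gao \cite{GG} enumerated them for $n=3$. The case $N=2$ is the main
theorem of Blitvi\'c--Petrov \cite[Theorem~2.2]{BP}: there are $n!\,H_n$
triangles, where $H_n=1,2,8,56,608,\dots$ are the Genocchi medians.

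Two facts lie behind this formula. The first is the bijection of \cite{BP}
between triangles and Dumont derangements. The second is that Dumont
derangements are counted by the Genocchi medians, which are classically
generated by Seidel's recurrence \cite{Seidel,DV}. The second fact is due to
Dumont--Randrianarivony \cite{DR}, following Dumont \cite{Dumont}, and
\cite{BP} adopts it as the definition of $H_n$. Deb--Sokal \cite{DS} recover
it by encoding permutations as labeled lattice paths and comparing the outcome
with the known continued fraction for $H_n$.

In this note, both facts are read off a single word in three letters.

\subsection{Colored interlacing triangles}

Only depth $2$ is needed, so we state the definition of \cite{ABW} in this
case.

\begin{Definition}
Place $3n$ dots on a line, in $n$ consecutive groups of the form
(top, bottom, top). A \emph{colored interlacing triangle of depth $2$} is a
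coloring $\bl$ of the dots by $1,\dots,n$ in which every color is given to one
bottom dot and two top dots, with the bottom dot lying between the top ones.
\end{Definition}

We write $\mathcal T_2(n)$ for the set of these colorings and $T_2(n)$ for its
size. The bottom row of $\bl$ is a permutation in $S_n$, and $S_n$ acts on
$\mathcal T_2(n)$ by relabeling the colors. For example, with the bottom dots
underlined,
\begin{equation}\label{eq:example}
 (3\,\underline{3}\,2)\;(1\,\underline{1}\,3)\;(1\,\underline{2}\,2)
 \in\mathcal T_2(3).
\end{equation}

\subsection{Main results and outline of the paper}

In Section~\ref{sec:main}, we prove the theorem of Blitvi\'c and Petrov,
bijection included (Theorem~\ref{thm:main}). The statement holds whether $H_n$
is defined by Dumont derangements or by Seidel's recurrence. The only tool is
the observation that an arrow either points at the dot next to it or does not.

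We should be precise about what is gained. Our bijection is the map of
\cite{BP}. Their verification is already a short translation of definitions,
and on this step we only remove the reduction to a fixed bottom row and the
bookkeeping of positions. If $H_n$ is simply declared to be the number of
Dumont derangements, the improvement is therefore one of presentation. The
substantive gain is in reaching the classical sequence: the appeal to
\cite{DR}, or to lattice paths and continued fractions, is replaced by a few
lines, so that the entire proof takes about a page.

In Section~\ref{sec:q}, which is not needed for the main theorem, we give
direct proofs of the two principal $q$-refinements in \cite{BP}.

The tools have well-known ancestors. The relation $t\ell=\ell t+1$ used below
is the one that links normal ordering to rook placements; see
Varvak \cite{Varvak}. Counting by commutation and boundary rules is the Matrix
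Ansatz of Derrida--Evans--Hakim--Pasquier \cite{DEHP}, which was applied to
Genocchi numbers through staircase tableaux by
Corteel--Josuat-Verg\`es--Williams \cite{CJW} and Josuat-Verg\`es \cite{JV}.
Close in spirit are the papers of Ehrenborg--Steingr\'imsson \cite{ES1,ES2},
who use a local recursion on excedance words and relate permutations with
alternating excedances to Seidel's triangle.

\section{Two-level triangles and Genocchi medians}\label{sec:main}

In this section, we introduce words in dots and arrows
(Section~\ref{sub:words}), prove the main theorem (Section~\ref{sub:proof}),
and record what the bijection does to decompositions
(Section~\ref{sub:split}).

\subsection{Dots and arrows}\label{sub:words}

Consider words in a \emph{dot} $t$, a \emph{left arrow} $\ell$, and a
\emph{right arrow} $r$. The empty word is denoted by $1$.

\begin{Definition}
A \emph{matching} of a word $W$ is a bijection from its arrows to its dots
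that sends every $\ell$ to a dot somewhere on its left and every $r$ to a dot
somewhere on its right. The number of matchings is denoted by $\br{W}$. In
particular, $\br{1}=1$.
\end{Definition}

Extend $\br{\,\cdot\,}$ linearly, and write $P\equiv Q$ if
$\br{UPV}=\br{UQV}$ for all words $U$ and $V$.

\begin{Lemma}\label{lem:rules}
We have $\br{\ell W}=\br{Wr}=0$ for every word $W$, and
\[
 r\ell\equiv\ell r,\qquad t\ell\equiv 1+\ell t,\qquad rt\equiv 1+tr .
\]
\end{Lemma}

\begin{proof}
An initial $\ell$ or a final $r$ has no dot to point at. Exchanging two
adjacent arrows does not change the dots available to either. In a matching of
$U\,t\ell\,V$, the displayed arrow either goes to the displayed dot, and both
can be deleted, or it does not, and the two can be exchanged. This gives each
matching of $UV$ and of $U\,\ell t\,V$ exactly once. The rule for $rt$ is the
mirror image.
\end{proof}

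\subsection{The bijection and the enumeration}\label{sub:proof}

A \emph{Dumont derangement} is a permutation $\sigma\in S_{2n}$ with
$\sigma(p)>p$ for odd $p$ and $\sigma(p)<p$ for even $p$. Let
$\mathfrak D_{2n}$ be the set of these permutations.

\begin{Definition}[\cite{Seidel}; indexed as in {\cite[Section~3.1]{BP}}]
\emph{Seidel's triangle} is determined by $g_{1,1}=1$ and, for
$1\le j\le n$,
\begin{align}
 g_{2n,j}&=g_{2n-1,j}+g_{2n,j+1}, & g_{2n,n+1}&=0,\label{eq:even}\\
 g_{2n+1,j+1}&=g_{2n+1,j}+g_{2n,j+1}, & g_{2n+1,1}&=g_{2n,1}.\label{eq:odd}
\end{align}
Its first rows are $(1)$, $(1)$, $(1,1)$, $(2,1)$, $(2,3,3)$, $(8,6,3)$. The
\emph{Genocchi medians} are $H_n=g_{2n,1}=g_{2n+1,1}$.
\end{Definition}

\begin{Theorem}\label{thm:main}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] There is a bijection
$\mathcal T_2(n)\to S_n\times\mathfrak D_{2n}$ whose first component is the
bottom row and whose second component is invariant under relabeling. Thus
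triangles up to relabeling are in bijection with Dumont derangements.
\item[(ii)] We have $\#\mathfrak D_{2n}=H_n$, and hence $T_2(n)=n!\,H_n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $A=t\,r\ell\,t$.

(i) Replace each bottom dot by a pair $r\ell$ pointing at the two top dots of
its color. This gives a matching of $A^n$, unaffected by relabeling.
Conversely, any bottom row and any matching of $A^n$ give back a unique
triangle, by passing the colors along the arrows. In $A^n$, the $p$-th arrow
stands next to the $p$-th dot and points away from it, to the right for odd
$p$ and to the left for even $p$. So a matching of $A^n$, read as a
permutation of $1,\dots,2n$, is the same thing as a Dumont derangement.

(ii) Put $G=rt\,\ell t$. By Lemma~\ref{lem:rules},
\[
 G\equiv A+\ell t,\qquad A\,\ell t\equiv t\ell\,G,\qquad
 A\equiv t\ell+t\ell\,tr .
\]
We claim that the numbers
\begin{equation}\label{eq:entries}
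 u_{2n-1,j}=\br{A^{n-j}G^{j-1}},\qquad
 u_{2n,j}=\br{A^{n-j}\,t\ell\,G^{j-1}}\qquad(1\le j\le n),
\end{equation}
together with $u_{2n,n+1}=0$, form Seidel's triangle. First,
\[
 \br{A^{n-j}\,\ell t\,G^{j-1}}=u_{2n,j+1}.
\]
For $j<n$ this follows from $A\,\ell t\equiv t\ell\,G$, and for $j=n$ the word
begins with $\ell$. Now place $t\ell\equiv1+\ell t$ and $G\equiv A+\ell t$
between $A^{n-j}$ and $G^{j-1}$ to get
\[
 u_{2n,j}=u_{2n-1,j}+u_{2n,j+1},\qquad
 u_{2n+1,j+1}=u_{2n+1,j}+u_{2n,j+1}.
\]
Finally, $u_{1,1}=1$, and applying $A\equiv t\ell+t\ell\,tr$ to the last
factor of $A^n$ gives $u_{2n+1,1}=u_{2n,1}$, since a word ending in $r$ has no
matchings. These are \eqref{eq:even} and \eqref{eq:odd}. Hence $u=g$, and
$\#\mathfrak D_{2n}=\br{A^n}=g_{2n+1,1}=H_n$.
\end{proof}

For instance, the triangle \eqref{eq:example} has bottom row $(3,1,2)$, and
its six arrows point at the top dots numbered $4,1,5,3,6,2$. This list is its
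Dumont derangement.

\begin{Remark}
Changing a factor $A$ into $G$ permits a fixed point at one odd position. The
odd rows of \eqref{eq:entries} thus admit fixed points one position at a time.
This is the familiar interpretation of Euler's difference table, which
interpolates between derangements and all permutations, and which we recall
as appearing in \cite{DR}. We have not been able to consult the text of
\cite{DR} to compare proofs, and we claim no priority for this reading of
Seidel's entries.
\end{Remark}

\subsection{Indecomposable triangles}\label{sub:split}

Following \cite{BP}, we say that $\bl\in\mathcal T_2(n)$ \emph{splits at $j$}
if its first $j$ groups share no color with the remaining ones. It is
\emph{indecomposable} if it splits at no $j$ with $1\le j<n$. Splitting at $j$
means that no arrow points across the end of the $j$-th group, that is, the
derangement $\sigma$ preserves $\{1,\dots,2j\}$. No set $\{1,\dots,2j-1\}$ is
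preserved, because $\sigma(2j-1)>2j-1$. The bijection therefore carries the
splittings of $\bl$ exactly to the direct-sum decompositions of $\sigma$, as
observed in \cite[Section~2.3]{BP}.

\section{The $q$-enumeration}\label{sec:q}

In this section, we treat the energy statistic $\psi$ of \cite{ABW,BP}. In the
vertex model that defines it \cite[Section~3.2]{BP}, a color occupies the
horizontal line between its first and second dots, and again to the right of
its third dot. The statistic counts the larger colors present on the line at
each bottom dot. At depth $2$, it can therefore be stated as follows.

\begin{Definition}
For $\bl\in\mathcal T_2(n)$, let $\psi(\bl)$ be the number of pairs of colors
$a>b$ such that an odd number of dots of color $a$ precede the bottom dot of
color $b$.
\end{Definition}

Let $T_2(n;q)$, $\widetilde{\mathrm{Irr}}_n(q)$, and $H^{\mathrm{id}}_n(q)$ be
the sums of $q^{\psi}$ over all triangles in $\mathcal T_2(n)$, over the
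indecomposable ones, and over those with bottom row $(1,\dots,n)$,
respectively. Set $T_2(0;q)=H^{\mathrm{id}}_0(q)=1$ and
$[n]_q!=\prod_{k=1}^n(1+q+\dots+q^{k-1})$.

\subsection{Interval decomposition}

The next proof uses the decomposition of \cite{BP}, but makes only the first
cut.

\begin{Theorem}[{\cite[Section~3.5]{BP}}]
As formal power series in $x$,
\[
 \sum_{n\ge0}\frac{T_2(n;q)}{[n]_q!}\,x^n
 =\biggl(1-\sum_{j\ge1}
 \frac{\widetilde{\mathrm{Irr}}_j(q)}{[j]_q!}\,x^j\biggr)^{-1}.
\]
\end{Theorem}

\begin{proof}
Let $n\ge1$, and cut $\bl$ at the least $j\in\{1,\dots,n\}$ at which it
splits. This identifies $\bl$ with a set $S$ of $j$ colors, an indecomposable
triangle colored by $S$, and an arbitrary triangle colored by the complement
of $S$. Pairs of colors within one piece contribute the energy of that piece.
If $a>b$ lie in different pieces, then all three dots of color $a$ precede the
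bottom dot of color $b$ when $a\in S$, and none does otherwise. These pairs
therefore contribute $c(S)=\#\{(a,b):a\in S,\ b\notin S,\ a>b\}$.

Cutting permutations after $j$ letters in the standard identity
$\sum_{w\in S_n}q^{\mathrm{inv}(w)}=[n]_q!$ shows that
$\sum_{|S|=j}q^{c(S)}=[n]_q!/([j]_q!\,[n-j]_q!)$. Hence
\[
 \frac{T_2(n;q)}{[n]_q!}
 =\sum_{j=1}^n\frac{\widetilde{\mathrm{Irr}}_j(q)}{[j]_q!}\,
 \frac{T_2(n-j;q)}{[n-j]_q!},
\]
which is the claim.
\end{proof}

\subsection{The continued fraction}

In \cite{BP}, the following expansion is obtained by expressing $\psi$ through
crossings and nestings and then specializing a theorem of \cite{DS}. Here we
count the choices of the arrows. The path in the proof is of the
Foata--Zeilberger type used in \cite{Ran,DS}, and the last step is Flajolet's
argument \cite{Fla}.

\begin{Proposition}[{\cite[Section~3.7]{BP}}]
With $\alpha_{2k-1}=\alpha_{2k}=k^2q^{k-1}$, we have
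\[
 \sum_{n\ge0}H^{\mathrm{id}}_n(q)\,x^n
 =\cfrac{1}{1-\cfrac{\alpha_1x}{1-\cfrac{\alpha_2x}{1-\cdots}}}\,.
\]
\end{Proposition}

\begin{proof}
Given a matching of $A^n$, read a dot as a rise if it receives an $\ell$, and
as a fall if it receives an $r$. Fix a path from height $0$ with $n$ rises and
$n$ falls, and let $2k_c-1$ be its height after $2c-1$ steps. The $c$-th
bottom dot then has $c-1+k_c$ rises on its left and $n-c+k_c$ falls on its
right. Match the $\ell$'s from left to right and the $r$'s from right to left.
Each of the two arrows of the $c$-th bottom dot has $k_c$ choices. So the path
comes from $\prod_c k_c^2$ matchings if all $k_c\ge1$, that is, if it is a
Dyck path, and from none otherwise.

Let the bottom row be $(1,\dots,n)$. A pair $a>c$ contributes to $\psi$
exactly when the rise of color $a$ precedes the $c$-th bottom dot. Of the
$c-1+k_c$ rises preceding this dot, $c$ have colors $1,\dots,c$. Thus
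$\psi=\sum_c(k_c-1)$, and each visit of the path to height $2k-1$ carries the
weight $k^2q^{k-1}$.

Each such visit is followed by a fall from $2k-1$ or by a rise to $2k$, and
there are as many rises to $2k$ as falls from $2k$. We may therefore give the
weight $\alpha_h x$ to each fall from height $h$ instead. Let $F_h$ be the
weighted sum over paths from height $h$ to height $h$ that never go below $h$.
Cutting at the first return gives $F_h=1+\alpha_{h+1}xF_{h+1}F_h$, so
$F_h=1/(1-\alpha_{h+1}xF_{h+1})$. Iterating from $h=0$ completes the proof.
\end{proof}

\end{document}
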